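\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\def\pf{\noindent{\bf Proof. }}
\def\epf{$\square$\par\medskip}
\def\Lie{\mathop{\rm Lie}\nolimits}
\def\g{\mathfrak g}
\def\z{\mathfrak z}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\fk{\mathfrak k}
\def\fo{\mathfrak o}
\def\so{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\Sp{{\rm Sp}}

\title{On the Equidimensionality of Nilpotent Commuting\\ Varieties in Bad Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given a connected reductive group over an algebraically closed field of characteristic $p$, we study the variety of commuting pairs of nilpotent elements of its Lie algebra. Premet suggested in 2003 that this variety may be equidimensional for every group and every $p$. We show that it is not, and that for odd $p$ it is equidimensional if and only if $p$ is not a torsion prime of the root system. Then we prove that for $p=2$ it is irreducible for all the special orthogonal groups, and hence equidimensional for all the spin groups.
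\end{abstract}

\section{Introduction}
Let $G$ be a connected reductive group over an algebraically closed field $K$ of characteristic $p$. Let $\g$ be its Lie algebra, let $\cN(\g)$ be the nilpotent cone of $\g$ and let
$$\cC(\g)=\{(x,y)\in\cN(\g)\times\cN(\g)\ :\ [x,y]=0\}.$$
For $G={\rm GL}_n$ the irreducibility of $\cC(\g)$ was obtained by V. Baranovsky in \cite{Bar} when $p=0$ or $p>n$, and by R. Basili in \cite{Bas} when $p=0$ or $p\geq n/2$. A. Premet in \cite{Pr} proved that $\cC(\g)$ is equidimensional whenever $p$ is zero or good and the derived group of $G$ is simply connected. In the last section of that paper he raised the question of the remaining cases: ``It is quite possible that $\mathfrak C^{\rm nil}(\g)$ is equidimensional for any connected reductive group $G$ and for any $p$.''

Two recent results agree with this expectation. V. Roman and R.M. Guralnick in \cite{RG} showed that $\cC(\g)$ is irreducible for $G={\rm PGL}_n$ when $p$ divides $n$. Roman in \cite{Ro} obtained the same conclusion for $G=\Sp_{2n}$ when $p=2$. On the other hand, nilpotent elements are known to behave differently at the torsion primes. T.A. Springer in \cite{Sp} computed the torsion of the adjoint action of a regular nilpotent element over $\mathbb Z$. P. Levy, G. McNinch and D. Testerman in \cite{LMT} found, for each torsion prime, subalgebras of nilpotent elements which lie in no Borel subalgebra.

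In this paper we answer Premet's question in the negative, and we find all the exceptions in odd characteristic. For odd $p$ the variety $\cC(\g)$ fails to be equidimensional exactly when either $p=3$ and $G$ has a simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$, or $p=5$ and $G$ has a simple factor of type $E_8$ (Theorem \ref{odd}). No hypothesis on the isogeny type is needed. To separate two components we use the dimension of the space spanned by the iterated $p$-th powers of $x$ and $y$. This is a variant of an idea which goes back to M. Gerstenhaber \cite{Ge}, who used the dimension of the algebra generated by commuting matrices. The main step is to bound this dimension when $x$ is regular; in the above cases the centralizer of such an $x$ contains elements of negative degree. We then construct pairs which violate the bound. The dimensions of the centralizers which we need are taken from the tables computed by D.I. Stewart in \cite{St}.

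The same criterion does not hold for $p=2$. In this characteristic we prove that $\cC(\g)$ is irreducible for $G={\rm SO}_N$ (Theorem \ref{even}) and equidimensional for $G={\rm Spin}_N$ (Corollary \ref{spin}). The proof is an induction by extensions of modules, of the kind used by G. Ellingsrud and M. Lehn in \cite{EL} for punctual Quot schemes. We do not obtain a full classification for $p=2$; in particular the types $F_4$, $E_6$, $E_7$, $E_8$ are not treated in that characteristic.

\section{Preliminaries}
The cone $\cN(\g)$ is irreducible, its codimension is the rank of $G$ and it consists of finitely many orbits (see \cite{Ja}, \cite{HS}). The elements of the dense orbit are called regular; the sum of the simple root vectors is one of them (\cite{Ke}). For $x\in\g$ let $\z(x)$ and $G_x$ be its centralizers in $\g$ and in $G$, and let
$$\nu(x)=\dim\z(x)-\dim G_x.$$

\begin{lemma}\label{fibre}
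Let $Z$ be an irreducible component of $\cC(\g)$. There is a nilpotent orbit $G\cdot x$ such that the pairs with first entry in $G\cdot x$ form a dense open subset of $Z$, and $\dim Z\leq\dim G+\nu(x)$.
\end{lemma}
\pf The closure of the first projection of $Z$ is irreducible and $G$-stable, so it is the closure of an orbit $G\cdot x$. The fibres over this orbit have dimension at most $\dim\z(x)$. \epf

\begin{lemma}\label{isog}
Let $\pi:\widetilde G\to G$ be the simply connected cover of the derived group of $G$ and let $\widetilde\g=\Lie\widetilde G$. Then $d\pi$ induces a homeomorphism
$$\{(x,y)\in\cN(\widetilde\g)\times\cN(\widetilde\g)\ :\ [x,y]\in\ker d\pi\}\longrightarrow\cC(\g).$$
\end{lemma}
\pf Let $B$ be a Borel subgroup of $G$ and let $\mathfrak n$ be the Lie algebra of its unipotent radical. The bundle $G\times^B\mathfrak n$ is the same for $G$ and for $\widetilde G$, and it maps properly onto both nilpotent cones. Hence $\cN(\widetilde\g)\to\cN(\g)$ is proper and surjective. It is injective by the Jordan decomposition, because $\ker d\pi$ consists of central semisimple elements. The claim follows. \epf

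We will use the following known results.

\begin{proposition}\label{known}
\begin{itemize}
\item[i)] {\rm (A. Premet, 2003)}. If $G$ is simple and simply connected and $p$ is good, every component of $\cC(\g)$ has dimension $\dim G$. In every characteristic the variety of the ideals of a given finite colength of $K[[X,Y]]$ is irreducible.
\item[ii)] {\rm (V. Roman and R.M. Guralnick, 2025)}. If $p$ divides $n$, the variety of the pairs of nilpotent $n\times n$ matrices whose commutator is scalar is irreducible of dimension $n^2$.
\end{itemize}
\end{proposition}
\pf See the main theorem and Corollary 4.1 of \cite{Pr}, and Theorem 1 of \cite{RG}. \epf

By the {\em five cases} we mean the following pairs $(G,p)$, where $G$ is simple of adjoint type. To each of them we attach two integers $m$ and $\nu_0$.
$$\begin{array}{c|ccccc}
(G,p)&(F_4,3)&(E_6,3)&(E_7,3)&(E_8,3)&(E_8,5)\\ \hline
m&1&1&2&2&1\\
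\nu_0&2&3&2&4&2
\end{array}$$
These are all the pairs formed by an irreducible root system and an odd torsion prime of it.

\begin{proposition}\label{tables}
{\rm (D.I. Stewart, 2016)}. In each of the five cases let $x\in\cN(\g)$.
\begin{itemize}
\item[i)] If $x$ is regular then $\nu(x)=\nu_0$, that is $\dim\z(x)=6,9,9,12,10$ respectively.
\item[ii)] If $x$ is not regular and $x^{[p]^m}\neq0$ then $\nu(x)\leq\nu_0-2$.
\end{itemize}
\end{proposition}
\pf The Jordan blocks of ${\rm ad}\,x$ are listed for all the orbits in the appendix of \cite{St}. Their number is $\dim\z(x)$ (see also the tables of \cite{Pu}), and $x^{[p]^m}\neq0$ if and only if some block has size greater than $p^m$. The values of $\dim G_x$ are listed in \cite{LS}. The tables of \cite{St} refer to simply connected groups. This matters only for $E_6$, where the two Lie algebras are dual modules and so give the same blocks. \epf

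For instance, for $(E_7,3)$ the orbits concerned in ii) are $E_7(a_1)$, $E_7(a_2)$, $E_7(a_3)$, $D_6$, and both centralizers have dimension $9,11,13,15$ respectively.

\section{On some $p$-th powers in the exceptional Lie algebras}
In this section $(G,p)$ is one of the five cases, and our goal is Corollary \ref{small}. For $(x,y)\in\cC(\g)$ let
$$\rho(x,y)=\dim\,\langle\, x^{[p]^j},\ y^{[p]^j}\ :\ j\geq1\,\rangle .$$
The condition $\rho(x,y)>m$ is open and $G$-stable. We first show that it can be satisfied.

\begin{lemma}\label{pair}
There exists $(x_0,y_0)\in\cC(\g)$ such that $x_0^{[p]^m}\neq0$ and $\rho(x_0,y_0)>m$. It may be chosen in the image of $\cC(\widetilde\g)$.
\end{lemma}
\pf Let $m=1$. Then $\widetilde G$ has a subgroup of type $D_{p+1}$. Since $p$ is odd, this gives a restricted subalgebra $\so_{2p+2}$ of $\widetilde\g$ which maps injectively to $\g$. The algebra
$$A=K[X,Y]/(XY,\ X^{p+1}-Y^{p+1})$$
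has the basis $1,X,\ldots,X^p,Y,\ldots,Y^p,X^{p+1}$. For $f,g\in A$ let $(f,g)$ be the coefficient of $X^{p+1}$ in $f(-X,-Y)g(X,Y)$. This form is nondegenerate, and it is symmetric because $p+1$ is even. The multiplications $x_0$ by $X$ and $y_0$ by $Y$ are skew-adjoint and nilpotent, they commute, and their $p$-th powers are linearly independent.

Let $m=2$, so that $p=3$ and $\widetilde\g=\g$. Since $E_7\subset E_8$, it is enough to consider $E_7$. We write its roots as
$$\pm\varepsilon_i\pm\varepsilon_j\ \ (1\leq i<j\leq6),\qquad\pm\theta,\qquad \tfrac12(\pm\theta\pm\varepsilon_1\pm\cdots\pm\varepsilon_6),$$
where $\theta$ is orthogonal to the $\varepsilon_i$ and in the last expression an even number of the $\varepsilon_i$ have a minus sign. Let $x_0$ be the sum of the root vectors of the simple roots $\varepsilon_1-\varepsilon_2,\ldots,\varepsilon_5-\varepsilon_6,\varepsilon_5+\varepsilon_6$ of $D_6$. It has Jordan blocks of sizes $11$ and $1$ in $\so_{12}$. So $x_0^{[3]}$ and $x_0^{[3]^2}$ are nonzero combinations of root vectors of $D_6$ of heights $3$ and $9$ respectively.

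Let $\gamma_{ij}=\frac12(-\theta+\varepsilon_1+\cdots+\varepsilon_6)-\varepsilon_i-\varepsilon_j$ and let $e_{ij}$ be the corresponding vector of a Chevalley basis. We have $[x_0,e_\theta]=0$ and
$$[x_0,e_{16}]=\pm e_{26},\qquad[x_0,e_{25}]=\pm e_{26}\pm e_{35},\qquad[x_0,e_{34}]=\pm e_{35}.$$
Hence, for a suitable choice of the signs, $x_0$ commutes with
$$y_0=e_\theta\pm e_{16}\pm e_{25}\pm e_{34}.$$
The roots $\gamma_{16},\gamma_{25},\gamma_{34}$ are pairwise orthogonal and have scalar product $-1$ with $\theta$. Together with $\theta$ they are the simple roots of a subsystem $D_4$, and $y_0$ is a regular nilpotent element of the corresponding $\so_8$. Its Jordan blocks have sizes $7$ and $1$, so $y_0^{[3]}$ is a nonzero combination of the root vectors of the roots of height $3$ of this subsystem. These roots are
$$\theta+\gamma_{16}+\gamma_{25}=\varepsilon_3+\varepsilon_4,\quad
\theta+\gamma_{16}+\gamma_{34}=\varepsilon_2+\varepsilon_5,\quad
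\theta+\gamma_{25}+\gamma_{34}=\varepsilon_1+\varepsilon_6,$$
and they have height $5$ in $D_6$. Therefore $\rho(x_0,y_0)\geq3$. \epf

Let $\g=\bigoplus\g_i$ be the grading by the height of the roots, let $e\in\g_1$ be the sum of the simple root vectors and let $\z_i=\z(e)\cap\g_i$.

\begin{lemma}\label{degrees}
The space $\z_i$ has dimension $1$ for the following values of $i$, and it is $0$ for all the others.
$$\begin{array}{c|c|l}
(G,p)&i<0&i>0\\ \hline
(F_4,3)&-4&1,3,5,7,11\\
(E_6,3)&-4,-1&1,3,4,5,7,8,11\\
(E_7,3)&-4&1,3,5,7,9,11,13,17\\
(E_8,3)&-10,-4&1,3,7,9,11,13,17,19,23,29\\
(E_8,5)&-6&1,5,7,11,13,17,19,23,29
\end{array}$$
\end{lemma}
\pf (Compare \cite{Sp}.) For $i\geq1$ the difference $\dim\g_i-\dim\g_{i+1}$ is the multiplicity of $i$ as an exponent of the Weyl group. So $\z_i\neq0$ for every exponent $i$.

Let $q=p^j$ with $1\leq j\leq m$. Since the orbit of $e$ is dense in $\cN(\g)$, Lemma \ref{pair} shows that $e^{[p]^j}$ is a nonzero element of $\z_q$. As $q$ is not an exponent, ${\rm ad}\,e:\g_q\to\g_{q+1}$ is a singular map between spaces of the same dimension. The normalized invariant form of the Chevalley lattice pairs opposite root vectors to $1$ or $2$, which are units of $K$. With respect to it the transpose of the previous map is, up to sign, ${\rm ad}\,e:\g_{-q-1}\to\g_{-q}$. Hence $\z_{-q-1}\neq0$.

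For $(E_6,3)$ the map ${\rm ad}\,e:\g_{-1}\to\g_0$ is given by the Cartan matrix, since $G$ is adjoint. Its determinant is $3$, so $\z_{-1}\neq0$.

We have obtained all the listed values. By i) of Proposition \ref{tables} their number is $\dim\z(e)$. \epf

\begin{proposition}\label{regular}
Every $y\in\z(e)$ is nilpotent and satisfies $\rho(e,y)\leq m$.
\end{proposition}
\pf Let $\fc$ be the span of the elements $e^{[p]^j}$, $j\geq1$. It is central in $\z(e)$, it is stable under the $p$-th power map and it consists of nilpotent elements. By Lemma \ref{degrees} and its proof, $\fc$ has dimension $m$ and is the sum of all the $\z_i$ with $p\mid i$. So we only have to prove that $y^{[p]}\in\fc$.

Let $\z_+$ and $\z_-$ be the sums of the $\z_i$ with $i>0$ and with $i<0$. The table shows that $[\z_-,\z_-]=0$. We claim that
\begin{equation}\label{ideal}
[\z_+,\z_+]=0,\qquad[\z_-,\z_+]\subseteq\z_+.
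\end{equation}
If $G\neq E_6$ this holds because the positive degrees are odd and the negative ones are even. Let $G=E_6$. Since $\z_1$ and $\z_3$ are central, the table leaves only $[\z_4,\z_7]\subseteq\z_{11}$ to be examined. The graph automorphism fixes $e$ and acts by a sign on each $\z_i$. Its fixed subalgebra is the Lie algebra of type $F_4$, in which $e$ is again the sum of the simple root vectors. By the first row of the table the sign is $+$ on $\z_7$ and $\z_{11}$ and $-$ on $\z_4$. Hence $[\z_4,\z_7]=0$, and (\ref{ideal}) is proved.

Now consider a nonzero bracket $[a_1,[a_2,\ldots,[a_{p-1},a_p]\ldots]]$ of $p$ homogeneous elements of $\z(e)$. After exchanging $a_{p-1}$ and $a_p$ if necessary, we have $a_p\in\z_+$ and $a_1,\ldots,a_{p-1}\in\z_-$. All the negative degrees in the table are congruent to $-1$ modulo $p$. So the degrees of the $p$ elements
$$a_p,\quad[a_{p-1},a_p],\quad\ldots,\quad[a_1,[a_2,\ldots,[a_{p-1},a_p]\ldots]]$$
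run through all the classes modulo $p$, and one of these elements lies in $\fc$. It must be the last one, because $\fc$ is central. Thus all the brackets of length $p$ in $\z(e)$ lie in $\fc$.

Let $y=\sum y_i$ with $y_i\in\z_i$. By Jacobson's formula $y^{[p]}-\sum y_i^{[p]}$ is a combination of brackets of length $p$. Moreover $y_i^{[p]}\in\z_{pi}\subseteq\fc$. Hence $y^{[p]}\in\fc$. \epf

\begin{corollary}\label{small}
In each of the five cases $\cC(\g)$ has an irreducible component of dimension $\dim G+\nu_0$, while every component which contains the pair $(x_0,y_0)$ of Lemma \ref{pair} has dimension at most $\dim G+\nu_0-2$.
\end{corollary}
\pf By Proposition \ref{regular} the open subset of $\cC(\g)$ where the first entry is regular is $G\cdot(\{e\}\times\z(e))$. It is irreducible of dimension $\dim G+\nu_0$, and $\rho\leq m$ on it.

Let $Z$ be a component which contains $(x_0,y_0)$. A general $(x,y)\in Z$ satisfies $x^{[p]^m}\neq0$ and $\rho(x,y)>m$, so $x$ is not regular. We conclude by Lemma \ref{fibre} and ii) of Proposition \ref{tables}. \epf

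\section{Proof of the classification in odd characteristic}
Besides the five cases, the only odd bad prime is $3$ for the type $G_2$.

\begin{proposition}\label{G2}
If $G$ is of type $G_2$ and $p=3$ then $\cC(\g)$ is irreducible.
\end{proposition}
\pf A pair $(x,y)\in\cC(\g)$ annihilates a line of the $7$-dimensional module. By Lemma 3.1 and Theorem 3.2 of \cite{St}, for $p=3$ the stabilizer in $\g$ of a line of this module is the Lie algebra either of a maximal parabolic subgroup or of the long root subgroup ${\rm SL}_3$. Commuting nilpotent elements of $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$ are simultaneously triangularizable. So in both cases, after a conjugation, $x$ and $y$ are combinations of positive root vectors.

Let $\alpha$ and $\beta$ be the short and the long simple root. Let $e_1,\ldots,e_6$ be the root vectors of $\alpha,\ \beta,\ \alpha+\beta,\ 2\alpha+\beta,\ 3\alpha+\beta,\ 3\alpha+2\beta$. Since $p=3$, the only nonzero brackets among them are
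$$[e_1,e_2]=\pm e_3,\qquad[e_1,e_3]=\pm e_4,\qquad[e_2,e_5]=\pm e_6.$$
Let us write $(x,y)=\sum e_i\otimes w_i$ with $w_i\in K^2$. Then $[x,y]=0$ means
$$w_1\wedge w_2=w_1\wedge w_3=w_2\wedge w_5=0.$$
Let $M$ be the set of the pairs such that $w_1,w_2,w_3,w_5$ lie on one line through the origin. It is an irreducible subset of $\cC(\g)$, and we show that $(x,y)\in G\cdot M$. This is clear if $w_1\neq0$ and $w_2\neq0$.

Let $w_2=0$ and let $L$ be a line which contains $w_1$ and $w_3$. The image of the pair in $\g\otimes(K^2/L)\cong\g$ lies in $\langle e_4,e_5,e_6\rangle$. The subgroup ${\rm SL}_2$ of the root $\beta$ preserves $\langle e_i:i\neq2\rangle$, fixes $e_4$ and acts on $\langle e_5,e_6\rangle$ as on its natural module. So we can move this image into $\langle e_4,e_6\rangle$, and then the pair belongs to $M$.

Let $w_1=0$ and let $L$ be a line which contains $w_2$ and $w_5$. Now the image lies in $\langle e_3,e_4,e_6\rangle$. The subgroup ${\rm SL}_2$ of the root $\alpha$ preserves $\langle e_i:i\neq1\rangle$ and fixes $e_6$. It also preserves $\langle e_3,e_4\rangle$, which is the intersection of this space with the ideal generated by the short root vectors, and it acts there as on its natural module. We conclude as before. \epf

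We can now prove the main result.

\begin{theorem}\label{odd}
Let $G$ be a connected reductive group over an algebraically closed field of odd characteristic $p$. The variety $\cC(\g)$ is equidimensional if and only if neither of the following holds:
\begin{itemize}
\item[a)] $p=3$ and $G$ has a simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$;
\item[b)] $p=5$ and $G$ has a simple factor of type $E_8$.
\end{itemize}
\end{theorem}
\pf Let $G_1,\ldots,G_t$ be the simple factors of $\widetilde G$ and let $\fa_i$ be the Lie algebra of the scheme-theoretic centre of $G_i$. It has dimension $1$ if $G_i={\rm SL}_n$ with $p\mid n$ or if $G_i$ has type $E_6$ and $p=3$; otherwise it is $0$. Let $X_i$ be the variety of the pairs of nilpotent elements of $\Lie G_i$ whose bracket lies in $\fa_i$, and let
$$\kappa:X_1\times\cdots\times X_t\longrightarrow\fa_1\oplus\cdots\oplus\fa_t$$
be the bracket. By Lemma \ref{isog} the variety $\cC(\g)$ is homeomorphic to $W=\kappa^{-1}(\fk)$, where $\fk=\ker d\pi$. All these varieties are cones, so each of their components contains the origin.

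Suppose that neither a) nor b) holds. If $\fa_i=0$ then $X_i$ is a direct factor of $W$, and it is equidimensional by i) of Proposition \ref{known} or by Proposition \ref{G2}. So we may assume that $G_i={\rm SL}_{n_i}$ with $p\mid n_i$ for all $i$. By Proposition \ref{known} the product of the $X_i$ is irreducible of dimension $\dim\widetilde G+t$, and $\kappa^{-1}(0)$ has dimension $\dim\widetilde G$. Now $W$ is defined in this product by $t-\dim\fk$ equations, and $\kappa^{-1}(0)$ is defined in $W$ by $\dim\fk$ equations. Hence every component of $W$ has dimension $\dim\widetilde G+\dim\fk$.

Suppose that $G_1$ is a factor as in a) or b). By Lemma \ref{isog} the variety $X_1$ is homeomorphic to the nilpotent commuting variety of the adjoint group of $G_1$. By Lemma \ref{pair} and Corollary \ref{small} it has a point $\xi$, with bracket $0$, at which its local dimension is at most $\dim X_1-2$. Let $\fk'$ be the projection of $\fk$ to $\fa_2\oplus\cdots\oplus\fa_t$ and let $Y\subseteq X_2\times\cdots\times X_t$ be the set of the pairs with bracket in $\fk'$. Since $\dim\fa_1\leq1$, the variety $W$ is defined in $X_1\times Y$ by at most one equation. Therefore
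$$\dim W\geq\dim X_1+\dim Y-1.$$
But $(\xi,0)\in W$, and at this point the local dimension of $W$ is at most $\dim X_1+\dim Y-2$. So $W$ is not equidimensional. \epf

\section{Proof of the irreducibility of $\cC(\so_N)$ in characteristic 2}
In this section $p=2$ and $\so_N=\Lie{\rm SO}_N$. If $U$ is a symplectic space, $\fsp(U)$ consists of the self-adjoint endomorphisms. We set
$$\fo(U)=\{x\in{\rm End}\,U\ :\ (xw,w)=0\ \mbox{ for all }w\in U\}\subset\fsp(U).$$
This is the Lie algebra of the special orthogonal group of any quadratic form with polar form $(\ ,\ )$. It contains the identity and it is stable under $\Sp(U)$.

Let $V_n$ be a symplectic space of dimension $2n$, let $\cC_n=\cC(\fo(V_n))=\cC(\so_{2n})$ and let
$$\cE_n=\{(x,y,u,v)\in\cC_n\times V_n\times V_n\ :\ xv=yu\}.$$
This variety has two interpretations. First, $\so_{2n+1}$ consists of the endomorphisms of $V_n\oplus Ks$ of the form
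$$s\mapsto0,\qquad w\mapsto xw+(w,u)s\quad(w\in V_n),$$
where $x\in\fo(V_n)$, $u\in V_n$ and $s$ spans the radical of the polar form. By computing the bracket we get $\cE_n=\cC(\so_{2n+1})$.

Secondly, let $V_{n+1}=V_n\perp\langle s,s'\rangle$ with $(s,s')=1$, and let us extend the previous map by $s'\mapsto u$. We obtain an element $x^+$ of $\fo(V_{n+1})$, and every element of $\fo(V_{n+1})$ which annihilates $s$ arises in this way. Defining $y^+$ from $(y,v)$ in the same manner, we identify $\cE_n$ with the set of the pairs of $\cC_{n+1}$ which annihilate $s$. In particular
\begin{equation}\label{sweep}
\cC_{n+1}=\Sp(V_{n+1})\cdot\cE_n.
\end{equation}

For $(x,y)\in\cC_n$ let
$$\mu(x,y)=\dim V_n/(xV_n+yV_n)=\dim(\ker x\cap\ker y).$$
The fibre of the projection $\cE_n\to\cC_n$ over $(x,y)$ is a vector space of dimension $2n+\mu(x,y)$.

Let $x\in\fo(V_n)$ be nilpotent. Then $(x^iw,w)=0$ for all $i$ and $w$. A {\em block of order $d$}, with generators $f,g$, is a subspace with a basis $x^if,\ x^ig$ $(0\leq i<d)$ such that $x^df=x^dg=0$ and $(x^if,g)=\delta_{i,d-1}$. It is nondegenerate. If $x^d=0$, every $f$ with $x^{d-1}f\neq0$ is a generator of a block. So $V_n$ is an orthogonal sum of blocks. Their orders form a partition $\lambda$ of $n$, which determines the $\Sp(V_n)$-orbit of $x$ and which we call the {\em type} of $x$. Let $\ell(\lambda)$ be the number of the parts and $o(\lambda)$ the number of the odd parts of $\lambda$. Let $\cC_\lambda$ be the set of the $(x,y)\in\cC_n$ with $x$ of type $\lambda$.

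We write the sum of the blocks of order $d$ as $U_d\otimes K[X]/(X^d)$, where $U_d$ is symplectic, $x$ acts as $X$ and $(uX^i,u'X^j)=(u,u')\delta_{i+j,d-1}$. Then $y\in\z(x)$ is described as follows. Its components between two different summands are an arbitrary $K[X]$-linear map and its adjoint. Its component on the summand of index $d$ is $\sum_{j<d}y_{d,j}X^j$, where
$$y_{d,j}\in\fo(U_d)\ \mbox{ if }d-j\mbox{ is odd},\qquad y_{d,j}\in\fsp(U_d)\ \mbox{ if }d-j\mbox{ is even}.$$
The map $\overline y$ induced on $V_n/xV_n=\bigoplus U_d$ has corank $\mu(x,y)$ and is block triangular. Its diagonal blocks are the $y_{d,0}$, its blocks $U_d\to U_{d'}$ with $d'<d$ are arbitrary, and the other blocks vanish. The characteristic polynomial of $y$ is $\prod_d\det(T-y_{d,0})^d$. In particular, as for the general linear algebra (\cite[Lemma 2.3]{Bas}), $y$ is nilpotent if and only if all the $y_{d,0}$ are.

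If $d$ is a part of $\lambda$, let $\cE(\lambda,d)$ be the set of the $(x,y,u,v)\in\cE_n$ such that $x$ has type $\lambda$ and the class $\overline u=(\overline u_{d'})$ of $u$ in $\bigoplus U_{d'}$ satisfies $\overline u_d\neq0$ and $\overline u_{d'}=0$ for $d'>d$. The equation $xv=yu$ can be solved for $v$ if and only if $\overline y\,\overline u=0$. Since $\overline y$ has a nonzero kernel, the union of the sets $\cE(\lambda,d)$ is dense in $\cE_n$. Let $\epsilon_d=1$ if $d$ is even and $\epsilon_d=2$ if $d$ is odd.

\begin{lemma}\label{strata}
The sets $\cC_\lambda$ and $\cE(\lambda,d)$ are irreducible, and
$$\dim\cC_\lambda=2n^2-o(\lambda)-\ell(\lambda),\qquad\dim\cE(\lambda,d)=\dim\cC_\lambda+2n+\epsilon_d.$$
\end{lemma}
\pf Let $x$ have type $\lambda$. Its centralizer in $\Sp(V_n)$ acts transitively on the pairs of generators of blocks of order $\lambda_1$, which form a variety of dimension $4n-\lambda_1$. By induction this centralizer has dimension $\sum(4i-1)\lambda_i$. The description of $\z(x)$ gives
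\begin{equation}\label{dimz}
\dim\z(x)=\sum(4i-2)\lambda_i-o(\lambda).
\end{equation}
If $\dim U=2k$, the nilpotent cones of $\fo(U)$ and $\fsp(U)$ are irreducible of codimension $k$. So the nilpotent elements of $\z(x)$ form an irreducible set of codimension $\ell(\lambda)$. This proves the claims on $\cC_\lambda$.

The nilpotent elements of $\fo(U)$ which annihilate a given nonzero vector form a copy of $\cN(\so_{2k-2})\times K^{2k-2}$. Those of $\fsp(U)$ form a copy of $\cN(\fsp_{2k-2})\times K^{2k-1}$. Hence the pairs $(y_{d,0},\overline u_d)$ with $y_{d,0}$ nilpotent, $\overline u_d\neq0$ and $y_{d,0}\overline u_d=0$ form an irreducible variety, whose dimension exceeds that of the nilpotent cone by $\epsilon_d$. For each $d'<d$ we choose $\overline u_{d'}$ freely. Then the component in $U_{d'}$ of the equation $\overline y\,\overline u=0$ imposes $\dim U_{d'}$ independent affine conditions on the block $U_d\to U_{d'}$. Finally, for given $y$ and $\overline u$, the pairs $(u,v)$ form an affine space of dimension $2n$. \epf

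\begin{lemma}\label{mu}
\begin{itemize}
\item[i)] If $n$ is odd then $\mu\geq2$ on $\cC_n$. If $n$ is even, the open subset of $\cC_n$ where $\mu=1$ is irreducible.
\item[ii)] Every $\cC_\lambda$ has a point with $\mu\leq2$. If $o(\lambda)=0$ it has a point with $\mu=1$.
\item[iii)] If $o(\lambda)=1$ and $d$ is the odd part, then $\cE(\lambda,d)$ has a point with $\mu(x,y)=2$ and the projection $\cE(\lambda,d)\to\cC_\lambda$ is dominant.
\end{itemize}
\end{lemma}
\pf i) If $\mu(x,y)=1$ then $V_n$ is a cyclic module $S/I$ over $S=K[[X,Y]]$. Its form is $(f,g)=\varphi(fg)$ for a linear function $\varphi$, and $I$ is the largest ideal contained in $\ker\varphi$. The ring $S$ is free over its subring of squares $S_0=K[[X^2,Y^2]]$, with basis $1,X,Y,XY$. The conditions $(w,w)=(xw,w)=(yw,w)=0$ say that $\varphi$ vanishes on $S_0\oplus S_0X\oplus S_0Y$. So $\varphi$ is determined by the function $\psi(h)=\varphi(hXY)$ on $S_0$, and $I=JS$, where $J$ is the largest ideal of $S_0$ contained in $\ker\psi$. Therefore $2n=4\dim S_0/J$, and $n$ is even.

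Conversely, such a module is defined by any ideal $J\subset S_0$ of colength $n/2$ together with a function $\psi\in(S_0/J)^*$ for which $\psi(hh')$ is a nondegenerate form. The pairs $(J,\psi)$ form an open subset of a vector bundle over the variety of the ideals $J$, which is irreducible by i) of Proposition \ref{known}. The bundle of the symplectic bases of the spaces $S/JS$ is then irreducible, and it maps onto the set where $\mu=1$.

ii) We can choose each $y_{d,0}$ nilpotent with two Jordan chains, and with only one if $d$ is even. Since the blocks $U_d\to U_{d'}$ with $d'<d$ are arbitrary, we can join these chains into two chains of $\overline y$, or into one if $o(\lambda)=0$.

iii) We take one chain in each $U_{d'}$ with $d'$ even and two chains in $U_d$, and we join all of them except one chain of $U_d$. The last vector of the remaining chain can be taken as $\overline u$. So $\mu(x,y)=2$ on a dense open subset of $\cE(\lambda,d)$. There the fibres of the projection have dimension at most $2n+2$, and we conclude by Lemma \ref{strata}. \epf

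\begin{lemma}\label{border}
Let us regard $\cE_n$ as a subset of $\cC_{n+1}$.
\begin{itemize}
\item[i)] If $a>b\geq0$ and $a+b=n$, then $\cE((a,b),a)$ is the set of the pairs $(x^+,y^+)\in\cC_{(a+1,b)}$ such that $s\in(x^+)^aV_{n+1}$ and $y^+s=0$. Moreover
$$\cC_{(a+1,b)}=\Sp(V_{n+1})\cdot\cE((a,b),a).$$
\item[ii)] If $T\subseteq\cC_{n+1}$ is locally closed, irreducible and $\Sp(V_{n+1})$-stable and $\mu$ is constant on it, then $T\cap\cE_n$ is irreducible.
\end{itemize}
\end{lemma}
\pf i) For $x$ of type $(a,b)$ the condition $\overline u_a\neq0$ means $x^{a-1}u\neq0$, which is equivalent to $(x^+)^a\neq0$. If it holds, there is a block of order $a$ with generators $u,g$. Then $x^+$ has the two chains $s',u,\ldots,x^{a-1}u$ and $g,\ldots,x^{a-1}g,s$, and it agrees with $x$ on the other block. So it has type $(a+1,b)$ and $s\in(x^+)^aV_{n+1}$. Conversely, if $x^+$ has these two properties, then $s=(x^+)^ag$ for a generator $g$ of a block of order $a+1$. The map $x$ induced on $s^\perp/Ks$ then has type $(a,b)$. The last claim holds because $y^+$ annihilates some nonzero vector of $(x^+)^aV_{n+1}$.

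ii) The pairs of $T$ together with a nonzero vector of their common kernel form an irreducible variety. It is a homogeneous bundle over $V_{n+1}\setminus\{0\}$ with fibre $T\cap\cE_n$, and the stabilizer of $s$ in $\Sp(V_{n+1})$ is connected. \epf

\begin{proposition}\label{two}
Let $a>b\geq1$, let $a$ be even and let $n=a+b$. Then the closure $Z$ of $\cE((a,b),a)$ is not an irreducible component of $\cE_n$.
\end{proposition}
\pf Let $b$ be even, so that $\dim Z=2n^2+2n-1$. Let $A$ be the intersection of $\cE_{n+1}$ with the subset of $\cC_{n+2}$ where $\mu=1$. It is open in $\cE_{n+1}$, and it is irreducible by i) of Lemma \ref{mu} and ii) of Lemma \ref{border}. Let $Y$ be the closure of its projection to $\cC_{n+1}$; it is irreducible and $\Sp(V_{n+1})$-stable.

Let $\lambda$ be either $(a+1,b)$ or $(n+1)$. If we add $1$ to its first part all the parts become even. So, by ii) of Lemma \ref{mu} and i) of Lemma \ref{border}, the set $A$ meets $\cE(\lambda,\lambda_1)$. By iii) of Lemma \ref{mu} we get $\cC_\lambda\subseteq Y$ for both these partitions.

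Let $T$ be the open subset of $Y$ where $\mu=2$; it meets both sets $\cC_\lambda$. By Lemma \ref{border} the set $T\cap\cE_n$ is irreducible and contains dense subsets of $\cE((a,b),a)$ and of $\cE((n),n)$. The latter has dimension $2n^2+2n$, so $Z$ is not a component.

\medskip
Let $b$ be odd, so that $\dim Z=2n^2+2n-2$. We set $c=a+1$ and $V=V_{n+1}$, and we now denote by $(x,y)\in\cC_{(c,b)}$ a general point of $Z$. Let $V=H_c\perp H_b$ be a decomposition into blocks, and let $S_c$ and $S_b$ be the kernels of $x$ on them; we have $s\in S_c$. Since $c$ and $b$ are odd, the elements of $\z(x)$ act on $S_c\oplus S_b$ by the matrices
$$\begin{pmatrix}\alpha I&N\\0&\beta I\end{pmatrix},$$
where $\alpha,\beta\in K$ and $N:S_b\to S_c$ are arbitrary. For $y$ we have $\alpha=\beta=0$, and $N$ is invertible because $\mu(x,y)=2$. Let $f\in S_b$ be such that $yf=s$ and let $g\in H_c$ be such that $x^{c-1}g=s$. For $t\in K$ we define $x_t\in\fo(V)$ by
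$$x_tw=xw+t\big((w,g)f+(w,f)g\big).$$
Let us choose generators $g',g$ of $H_c$ and $h',h$ of $H_b$ with $x^{b-1}h'=f$. On the corresponding basis $x_t$ agrees with $x$, except that
$$x^{c-1}g'\mapsto tf,\qquad h\mapsto xh+tg.$$
So $x_t^{c+1}=0$, and for $t\neq0$ the image of $x_t^c$ is the plane $\Pi=\langle f,s\rangle$. For general $t$ the kernel of $x_t$ has dimension at most $4$, hence $x_t$ has type $(c+1,b-1)$.

By (\ref{dimz}) the limit of $\z(x_t)$ for $t\to0$ is a subspace of codimension $2$ of $\z(x)$. The elements of $\z(x_t)$ preserve $\Pi$ and act on it through $\fsp_2$, so with trace $0$. The same is true in the limit. On $\z(x)$ these properties amount to the two independent linear conditions $Nf\in Ks$ and $\alpha=\beta$. Hence they characterize the limit, which therefore contains $y$. So there are $y_t\in\z(x_t)$, depending regularly on $t$ near $0$, with $y_0=y$.

After passing to a finite cover of the parameter curve, we choose a family of eigenvectors $s_t\in\Pi\setminus\{0\}$ of $y_t$, with eigenvalues $\alpha_t$. The only eigenline of $y$ in $\Pi$ is $Ks$, so we may assume $s_0=s$, and $\alpha_0=0$. Passing to another cover, we conjugate $(x_t,y_t-\alpha_tI)$ by elements of $\Sp(V)$ which send $s_t$ to $s$ and tend to the identity. This shows that $(x,y)$ lies in the closure $\overline F$ of the set $F$ of all $(x',y')\in\fo(V)\times\fo(V)$ such that
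$$x'\mbox{ is nilpotent of type }(c+1,b-1),\quad s\in(x')^cV,\quad[x',y']=0,\quad y's=0.$$
The possible $x'$ form one orbit of the stabilizer of $s$, and the conditions on $y'$ are linear. So $F$ is irreducible. By i) of Lemma \ref{border} we have $F\cap\cE_n=\cE((c,b-1),c)$, which has dimension at least $2n^2+2n-1$.

For $(x',y')\in F$ the block $y'_{c+1,0}\in\fsp_2$ is singular, hence nilpotent. If $b=1$ we get $\overline F\subseteq\cE_n$. If $b>1$ the characteristic polynomial of $y'$ has the form $T^{2c+2}(T^2+\delta)^{b-1}$ on $F$, and so also on $\overline F$, and $\delta$ is not identically $0$. Then $\overline F\cap\cE_n$ is the zero set of the coefficient $\delta^{b-1}$, so it has pure codimension $1$ in $\overline F$. In both cases all the components of $\overline F\cap\cE_n$ have dimension at least $2n^2+2n-1$. One of them contains $(x,y)$, so $Z$ is not a component of $\cE_n$. \epf

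\begin{theorem}\label{even}
If $p=2$ the variety $\cC(\so_N)$ is irreducible for every $N\geq2$. Its dimension is $2n^2+2n$ if $N=2n+1$. If $N=2n$, its dimension is $2n^2-1$ for $n$ even and $2n^2-2$ for $n$ odd.
\end{theorem}
\pf The variety $\cC_1$ is a point. By (\ref{sweep}) it is enough to prove that if $\cC_n$ is irreducible then $\cE_n$ is irreducible, and to compute the dimensions.

Since $\cC_{(n)}$ is open in $\cC_n$, Lemma \ref{strata} gives $\dim\cC_n=2n^2-\epsilon_n$. By Lemma \ref{mu} the minimum of $\mu$ on $\cC_n$ is $\epsilon_n$. Over the open set where it is attained $\cE_n$ is a vector bundle, whose closure is a component of dimension $2n^2+2n$.

Suppose that there is another component $Z$. Then $\mu(x,y)>\epsilon_n$ at all its points, and $Z$ is the closure of some $\cE(\lambda,d)$. Since $\cE_n$ is defined by $2n$ equations in $\cC_n\times V_n\times V_n$, we have $\dim Z\geq\dim\cC_n+2n$. By Lemma \ref{strata} this means
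\begin{equation}\label{bound}
o(\lambda)+\ell(\lambda)\leq\epsilon_n+\epsilon_d.
\end{equation}
We have $o(\lambda)\leq\ell(\lambda)$ and $o(\lambda)\equiv n$ modulo $2$. So (\ref{bound}) gives $o(\lambda)=0$ if $n$ is even and $o(\lambda)=1$ if $n$ is odd; that is, $o(\lambda)=\epsilon_n-1$. By iii) of Lemma \ref{mu} the part $d$ is even, and then (\ref{bound}) gives $\ell(\lambda)\leq2$.

If $d$ were the smallest part, $U_d$ would be stable under $\overline y$ and $\cE(\lambda,d)$ would project onto $\cC_\lambda$. This is impossible, because by ii) of Lemma \ref{mu} the set $\cC_\lambda$ has a point with $\mu=\epsilon_n$. Hence $\lambda=(d,b)$ with $d>b\geq1$ and $d$ even, which contradicts Proposition \ref{two}. \epf

\begin{corollary}\label{spin}
If $p=2$, $N\geq3$ and $G={\rm Spin}_N$, the variety $\cC(\g)$ is equidimensional.
\end{corollary}
\pf The kernel of $\g\to\so_N$ has dimension $1$. By Lemma \ref{isog} and Theorem \ref{even} the pairs of nilpotent elements of $\g$ with bracket in this kernel form an irreducible variety. In it $\cC(\g)$ is defined by one equation. \epf

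\noindent{\bf Remark.} For $p=2$ the Lie algebra of type $G_2$ is isomorphic to $\mathfrak{psl}_4$, so its nilpotent commuting variety is irreducible by ii) of Proposition \ref{known}. Taking into account also \cite{Ro}, the only simple simply connected groups for which the equidimensionality of $\cC(\g)$ remains undecided are those of type $F_4$, $E_6$, $E_7$, $E_8$ in characteristic $2$.

\end{document}
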